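\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\Rz}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dr}{{\rm d}r}
\newcommand{\ove}{\overline}
\newcommand{\haz}{\widehat}
\newcommand{\slo}{|\partial\phi|}
\newcommand{\sto}{\stackrel{\sigma}{\to}}
\newcommand{\TT}{\mathcal T}
\DeclareMathOperator*{\argmin}{arg\,min}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Convergence of the energy-dissipation scheme]{Sharp convergence conditions for the energy-dissipation scheme\\ for curves of maximal slope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the time discretization of metric gradient flows that minimizes De Giorgi's energy-dissipation functional at each step. It converges for all exponents $p>1$ and on all partitions if the limit defining the slope is locally uniform. This covers geodesically $\lambda$-convex energies, with no curvature condition on the space. Under the hypotheses that suffice for the Euler scheme, no sequence of partitions works for all energies. Independent random time steps do, and we find the exact range over which they have to be spread.
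\end{abstract}

\maketitle

\section{Introduction}

Let $\phi$ be a functional on a metric space $(U,d)$ and let $p,q>1$ be conjugate exponents. Curves of maximal slope \cite{AGS,DMT} describe the steepest descent of $\phi$ through the energy balance
\begin{equation}\label{eq:curve}
\phi(u(t))+\frac1p\int_0^t|u'|^p(r)\,\dr+\frac1q\int_0^t\slo^q(u(r))\,\dr=\phi(u(0)).
\end{equation}
The notion covers doubly nonlinear equations in Banach spaces and, following \cite{JKO,Otto}, many diffusion equations in Wasserstein spaces.

If one discretizes \eqref{eq:curve} on a single time step and minimizes the defect, one obtains the \emph{energy-dissipation scheme}
\begin{equation}\label{eq:scheme}
u_i\in\argmin_u\Big(\phi(u)+\frac{\tau_i^{1-p}}{p}d^p(u_{i-1},u)+\frac{\tau_i}{q}\slo^q(u)-\phi(u_{i-1})\Big).
\end{equation}
It was proposed by J\"ungel, Stefanelli, and Trussardi \cite{JST} and developed in metric spaces by Stefanelli \cite{St}. Without the slope term it is the implicit Euler scheme. The latter converges on all partitions once $\phi$ has compact sublevels and $\slo$ is a lower semicontinuous strong upper gradient. We call these the \emph{basic assumptions}.

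The convergence of \eqref{eq:scheme} is proved in \cite{St} under one of two further hypotheses. The first \cite[Thm.~3.2]{St} is a joint convexity condition on $\phi$ and $d^p$, with a parameter $\lambda$ subject to $\lambda\ge0$ or $p>2$. It restricts the geometry of $U$ and, as observed there, fails in linear spaces if $p\neq2$. The second \cite[Thm.~3.3]{St} is a one-sided Taylor condition on the slope. It is of second order in $\phi$ and comes with a restriction on the ratios of consecutive steps.

The natural question is whether the basic assumptions are enough. The answer depends on how the time steps are chosen.

First, the scheme converges on \emph{all} partitions if the upper limit defining $\slo$ is uniform on bounded sublevels (Theorem~\ref{thm:unif}). This is a first-order condition. It follows from the joint convexity condition of \cite{St} for all $\lambda$ and $p$. It also holds for geodesically $\lambda$-convex functionals on any space, and for $C^1$ perturbations of convex functionals with compact sublevels.

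Secondly, the basic assumptions alone are not enough. On uniform partitions the scheme may stall at a noncritical point of a Lipschitz function of one variable (Proposition~\ref{prop:pin}). In fact, for \emph{every} sequence of partitions there is a functional for which the scheme fails, and this functional may violate the uniformity condition by an arbitrarily small amount (Theorem~\ref{thm:comb}).

Thirdly, the basic assumptions are enough if the steps are \emph{random} (Theorem~\ref{thm:random}). Let the reciprocals $1/\tau_i$ be independent and uniformly distributed on the integers between $a_n$ and $b_n$, where $a_n\to\infty$. Then the scheme converges in probability for all functionals fulfilling the basic assumptions if and only if
$$\liminf_{n\to\infty}\frac{\log b_n}{a_n}>0.$$
For Lipschitz functionals the exact condition is $b_n/a_n\to\infty$. The same holds for a deterministic adaptive choice of the steps.

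Section~\ref{sec:prel} fixes notation. The results are stated and related to earlier work in Section~\ref{sec:main}. Section~\ref{sec:cond} contains a stability estimate, from which the convergence theorems are deduced in Sections~\ref{sec:unif}--\ref{sec:random}. The counterexamples are built in Section~\ref{sec:counter}. Sections~\ref{sec:lin}--\ref{sec:wass} give applications.

\section{Preliminaries}\label{sec:prel}

We follow the terminology of \cite{AGS}. Let $\phi:U\to[0,\infty]$ and $D(\phi)=\{\phi<\infty\}$. A curve $u$ is in $AC^p([0,T];U)$ if $d(u(s),u(t))\le\int_s^tm(r)\,\dr$ for all $s\le t$ and some $m\in L^p(0,T)$. The smallest such $m$ is the metric derivative $|u'|$. The \emph{local slope} at $v\in D(\phi)$ is
$$\slo(v)=\limsup_{w\to v}\frac{(\phi(v)-\phi(w))^+}{d(v,w)}.$$
It is set to $0$ at isolated points of $U$ in $D(\phi)$ and to $\infty$ outside $D(\phi)$. We write $D(\slo)=\{\slo<\infty\}$.

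We say that $\slo$ is a \emph{strong upper gradient on} $A\subset D(\phi)$ if, for all $AC^p$ curves $u$ with values in $A$, the map $\slo\circ u$ is Borel and
\begin{equation}\label{eq:ug}
|\phi(u(t))-\phi(u(s))|\le\int_s^t\slo(u(r))\,|u'|(r)\,\dr\quad\forall s\le t.
\end{equation}
By definition of the slope, $|(\phi\circ u)'|\le\slo(u)|u'|$ wherever both derivatives exist and the slope is finite. Hence \eqref{eq:ug} holds if $\phi$ is Lipschitz.

Given $\lambda\in\Rz$ and $s>1$, a functional $\psi$ is \emph{$(\lambda,s)$-convex along} $\gamma:[0,1]\to U$ if
$$\psi(\gamma_\theta)\le(1-\theta)\psi(\gamma_0)+\theta\psi(\gamma_1)-\frac\lambda s\theta(1-\theta)d^s(\gamma_0,\gamma_1)\quad\forall\theta\in[0,1].$$
It is \emph{$(\lambda,s)$-geodesically convex} if any two points of its domain are joined by a constant-speed geodesic with this property.

\begin{definition}[Curve of maximal slope]
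A curve $u\in AC^p([0,T];U)$ with $u(0)\in D(\phi)$ is of \emph{maximal slope} if \eqref{eq:curve} holds for all $t\in[0,T]$.
\end{definition}

If \eqref{eq:ug} holds along such a curve, the equality case of Young's inequality gives
\begin{equation}\label{eq:equi}
-(\phi\circ u)'=|u'|^p=\slo^q(u)\quad\text{almost everywhere.}
\end{equation}

\section{Main results}\label{sec:main}

For $\tau>0$ and $v\in D(\phi)$ let
\begin{align*}
Q(\tau,v,u)&=\frac{\tau^{1-p}}pd^p(v,u)+\frac\tau q\slo^q(u),\\
G(\tau,v,u)&=\phi(u)-\phi(v)+Q(\tau,v,u),\\
E(\tau,v,u)&=\phi(u)-\phi(v)+\frac{\tau^{1-p}}pd^p(v,u).
\end{align*}
We denote by $M_G(\tau,v)$ and $M_E(\tau,v)$ the sets of minimizers with respect to $u$, and put
$$\haz G(\tau,v)=\inf G(\tau,v,\cdot),\qquad H(\tau,v)=-\inf E(\tau,v,\cdot).$$
The function $H$ is nonnegative and nondecreasing in $\tau$. Young's inequality gives $d(v,u)\le\tau+Q(\tau,v,u)$.

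Fix $T>0$ and $u^0\in D(\phi)$. A \emph{partition} is a set $0=t_0<\dots<t_N$ with $t_{N-1}<T\le t_N$. We allow $t_N>T$ so that a random last step need not be shortened. The steps are $\tau_i=t_i-t_{i-1}$, and the \emph{diameter} is their maximum. A \emph{discrete solution} is a solution of \eqref{eq:scheme}, that is,
$$u_0=u^0,\qquad u_i\in M_G(\tau_i,u_{i-1})\quad\text{for }i=1,\dots,N.$$
Its interpolant is given by $\ove u(0)=u^0$ and $\ove u=u_i$ on $(t_{i-1},t_i]$. We abbreviate $G_i=G(\tau_i,u_{i-1},u_i)$ and $Q_i=Q(\tau_i,u_{i-1},u_i)$, and define the \emph{residuals}
\begin{equation}\label{eq:S}
S_m=\sum_{i=1}^mG_i=\phi(u_m)+\sum_{i=1}^mQ_i-\phi(u^0),\qquad m=0,\dots,N.
\end{equation}
A superscript $n$ refers to the $n$-th element of a sequence of partitions.

\subsection{Assumptions}
Let $U_c=\{v\in U:\phi(v)\le c,\ d(v,u^0)\le c\}$. The \emph{basic assumptions} are the following.
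\begin{itemize}
\item[(A1)] $(U,d)$ is complete, and $\sigma$ is a Hausdorff topology on $U$ for which $d$ is jointly sequentially lower semicontinuous.
\item[(A2)] The intersection of any sublevel of $\phi:U\to[0,\infty]$ with any closed ball is sequentially $\sigma$-compact.
\item[(A3)] On each $U_c$, the slope $\slo$ is sequentially $\sigma$-lower semicontinuous and is a strong upper gradient.
\end{itemize}
They are implied by the standing assumptions of \cite{St} and do not depend on the choice of $u^0\in D(\phi)$. By (A2), $\phi$ is sequentially $\sigma$-lower semicontinuous on bounded sets. Discrete solutions exist on every partition, see Lemma~\ref{lem:step}.

We say that $\phi$ has a \emph{uniform slope} if for all $c,\eps>0$ there is $\delta>0$ such that
\begin{equation}\label{eq:U}
\phi(v)-\phi(w)\le\big((1+\eps)\slo(v)+\eps\big)\,d(v,w)
\end{equation}
for all $v\in U_c\cap D(\slo)$ and $w\in U_c$ with $d(v,w)\le\delta$ and $\phi(v)-\phi(w)\le\delta$. For a fixed $v$, such a $\delta$ exists by the definition of the slope. The only requirement is that $\delta$ be independent of $v\in U_c$.

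For comparison, the hypothesis of \cite[Thm.~3.2]{St} reads as follows.
\begin{itemize}
\item[(C)] There are $\tau_*>0$ and $\lambda\in\Rz$ such that, for all $\tau<\tau_*$ and $v\in D(\phi)$, any two points of $D(\phi)$ are joined by a curve along which $E(\tau,v,\cdot)$ is $((p-1)\tau^{1-p}+\lambda,p)$-convex.
\end{itemize}

\subsection{Convergence results}
We say that a sequence of discrete solutions \emph{converges} if every subsequence has a further subsequence along which
$$\ove u^n(t)\sto u(t)\quad\forall t\in[0,T],\qquad\phi\circ\ove u^n\to\phi\circ u\quad\text{uniformly on }[0,T],$$
where $u$ is a curve of maximal slope with $u(0)=u^0$. For vanishing diameters, this is the case as soon as $\max_mS^n_m\to0$, see Proposition~\ref{prop:cond}. The exponent $p>1$ is arbitrary throughout.

\begin{theorem}[Convergence on arbitrary partitions]\label{thm:unif}
Assume {\rm(A1)--(A3)} and let $\phi$ have a uniform slope. Then, on any sequence of partitions with diameters tending to $0$, all discrete solutions fulfill
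$$\sum_{i=1}^{N^n}(G^n_i)^+\to0.$$
In particular, they converge.
\end{theorem}

\begin{corollary}[The geodesically convex case]\label{cor:convex}
Assume {\rm(A1)--(A3)}. The conclusion of Theorem~\ref{thm:unif} holds if $\phi$ is $(\lambda,s)$-geodesically convex for some $\lambda\in\Rz$ and $s>1$. It also holds under {\rm(C)}, for every $\lambda\in\Rz$.
\end{corollary}

The next result makes no structural assumption on $\phi$. Given integers $2\le a_n\le b_n$ with $a_n\to\infty$, we take the steps from
$$\TT_n=\{1/k:\ k=a_n,\dots,b_n\}$$
until time $T$ is reached, according to one of two rules.
\begin{itemize}
\item \emph{Random rule.} The $\tau^n_i$, $i\ge1$, are independent and uniformly distributed on $\TT_n$, and $u_i^n\in M_G(\tau_i^n,u^n_{i-1})$ is any selection depending on $\tau_1^n,\dots,\tau_i^n$ only.
\item \emph{Adaptive rule.} The step $\tau^n_i$ minimizes $\haz G(\tau,u^n_{i-1})/\tau$ over $\tau\in\TT_n$, and $u_i^n\in M_G(\tau_i^n,u^n_{i-1})$ is arbitrary.
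\end{itemize}

\begin{theorem}[Convergence with random or adaptive steps]\label{thm:random}
Assume {\rm(A1)--(A3)} and
\begin{equation}\label{eq:thr}
\liminf_{n\to\infty}\frac{\log b_n}{a_n}>0.
\end{equation}
With the adaptive rule, $\max_mS_m^n\to0$ and the discrete solutions converge. With the random rule, $\max_mS^n_m\to0$ in probability. Hence every subsequence has a further subsequence along which the discrete solutions converge almost surely.

If $\phi$ is Lipschitz on $D(\phi)$, condition \eqref{eq:thr} can be replaced by $b_n/a_n\to\infty$.
\end{theorem}

The law of the random partition does not depend on $U$, $\phi$, $u^0$, or $p$. For instance, $(a_n,b_n)=(n,2^n)$ works for all functionals, and $(n,n^2)$ for all Lipschitz ones.

\subsection{Sharpness}
No deterministic sequence of partitions has this property.

\begin{theorem}[No universal partitions]\label{thm:comb}
Let $\eps>0$ and a sequence of partitions with diameters tending to $0$ be given. There exist a compact metric space $U$, a point $u^0\in U$, and a Lipschitz functional $\phi$ such that {\rm(A1)--(A3)} hold for the metric topology,
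\begin{equation}\label{eq:almost}
\phi(v)-\phi(w)\le(\slo(v)+\eps)\,d(v,w)\quad\forall v,w\in U,
\end{equation}
and, along a subsequence, the discrete solutions are unique and tend pointwise to a curve which is not of maximal slope.
\end{theorem}

In particular, in Theorem~\ref{thm:unif} it is not enough to have \eqref{eq:U} for one fixed $\eps$, however small. If the steps are not widely spread, failure occurs in one dimension.

\begin{proposition}[Pinning]\label{prop:pin}
Let $0<\ell_k\le h_k$ satisfy
$$h_k\big(1+\log(h_k/\ell_k)\big)=O(2^{-k}).$$
There is an absolutely continuous $\phi$ on $U=[0,1]$, fulfilling {\rm(A1)--(A3)} and $\slo\ge1$ on $[0,1)$, with the following property. For $k$ large, every discrete solution with $u^0=0$ and all steps in $[\ell_k,h_k]$ stays in $[0,1/k]$. If $h_k/\ell_k$ is bounded, then $\phi$ is Lipschitz.
\end{proposition}

The limit is the constant curve $0$, which is not of maximal slope. With $h_k=2\ell_k=2^{-k}$ we get a single Lipschitz function for which the scheme fails along every sequence of uniform partitions with vanishing step.

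The proposition also shows that \emph{both conditions in Theorem~\ref{thm:random} are necessary}. If \eqref{eq:thr} fails, it applies to $\ell_k=1/b_{n_k}$ and $h_k=1/a_{n_k}$ for a suitable subsequence. Then no rule for picking steps from $\TT_n$ gives convergence. If $b_n/a_n\not\to\infty$, the same is true with a Lipschitz $\phi$.

\subsection{Literature}
The closest results are those of \cite{JST,St}. Besides the theorems of \cite{St} recalled above, convergence is known from \cite{JST} for $p=2$ and $C^{1,\alpha}$ perturbations of convex functionals in Hilbert spaces. That paper also discusses a geodesically convex metric case with $p=2$. Proposition~\ref{prop:cond} below is a variant, with signed residuals, of the conditional convergence theorem \cite[Thm.~3.1]{St}. The use of an Euler minimizer as a competitor for $G$ is also taken from \cite{St}. We do not claim that the Taylor condition of \cite[Thm.~3.3]{St} implies a uniform slope. The kinds of examples for which it is checked there are treated under lower regularity in Sections~\ref{sec:lin}--\ref{sec:wass}.

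Inequalities bounding $\phi(v)-\phi(w)$ in terms of the slope at $v$ and the distance go back to \cite{DMT,MST}. One with a power remainder, which implies a uniform slope, is the main assumption in the metric Brezis--Ekeland--Nayroles principle of \cite{ASS}.

On uniform partitions, \eqref{eq:scheme} is the Euler scheme for $\phi+\tau\slo^q/q$. It is thus a minimizing movement along a family of functionals in the sense of \cite{BCGS,Fl}. Pinning is well known in that context for oscillating energies \cite{ABZ}. Here the energy is fixed and monotone, and the obstacles are created by the scheme.

Lemma~\ref{lem:avg} is a discrete counterpart of De Giorgi's formula for the derivative of the Moreau--Yosida approximation, see \cite[Thm.~3.1.4]{AGS} and \cite{MR}. Random time steps have been used in numerical integration for other purposes, such as uncertainty quantification \cite{AG}.

\section{Conditional convergence}\label{sec:cond}

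In Sections~\ref{sec:cond}--\ref{sec:random} we assume (A1)--(A3). The letter $C$ denotes constants that may change from line to line, and $C_p$ those depending on $p$ only.

\subsection{One step}

\begin{lemma}\label{lem:step}
Let $\tau>0$ and $v\in D(\phi)$. The sets $M_E(\tau,v)$ and $M_G(\tau,v)$ are nonempty, and
\begin{align}
Q(\tau,v,w)&\le\tau^{1-p}d^p(v,w)&&\forall w\in M_E(\tau,v),\label{eq:euler}\\
Q(\tau,v,u)+|G(\tau,v,u)|&\le C_pH(2\tau,v)&&\forall u\in M_E(\tau,v)\cup M_G(\tau,v).\label{eq:QH}
\end{align}
\end{lemma}

\begin{proof}
The direct method gives $w\in M_E(\tau,v)$. For all $z\in U$, minimality implies
$$\phi(w)-\phi(z)\le\frac{\tau^{1-p}}p\Big(\big(d(v,w)+d(w,z)\big)^p-d^p(v,w)\Big).$$
Dividing by $d(w,z)$ and letting $z\to w$ we find the usual estimate $\slo(w)\le(d(v,w)/\tau)^{p-1}$, hence \eqref{eq:euler}. In particular $G(\tau,v,\cdot)$ is proper, and the direct method applies to it as well.

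Let $\kappa=1-2^{1-p}$. Since $E(2\tau,v,z)\ge-H(2\tau,v)$, all $z$ satisfy
\begin{align*}
E(\tau,v,z)&\ge\kappa\frac{\tau^{1-p}}pd^p(v,z)-H(2\tau,v),\\
G(\tau,v,z)&\ge\kappa\, Q(\tau,v,z)-H(2\tau,v).
\end{align*}
As $E(\tau,v,w)\le0$, the first inequality and \eqref{eq:euler} give $G(\tau,v,w)\le Q(\tau,v,w)\le pH(2\tau,v)/\kappa$. The same upper bound on $G$ then holds on $M_G(\tau,v)$. Now \eqref{eq:QH} follows from the second inequality.
\end{proof}

\subsection{Compactness}
An \emph{$(h,K)$-chain} consists of times $0=t_0<\dots<t_m\le T+1$ with steps at most $h$, and points $u_0=u^0,u_1,\dots,u_m\in D(\phi)$ with $S_k\le K$ for all $k\le m$. No minimality is required, and $m=0$ is allowed. We extend $\ove u$ by $u_m$ after time $t_m$.

\begin{lemma}\label{lem:comp}
Consider $(h_n,K)$-chains of length $m_n$, with $h_n\to0$. There are a subsequence and $u\in AC^p([0,T+1];U)$ with $u(0)=u^0$ such that the following holds. If $k_n\le m_n$ and $t^n_{k_n}\to t$, then $u^n_{k_n}\sto u(t)$ and, for every $\eps>0$,
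\begin{equation}\label{eq:liminf}
\liminf_{n\to\infty}\sum_{i\le k_n,\ Q^n_i\le\eps}Q^n_i\ge\int_0^t\Big(\frac1p|u'|^p+\frac1q\slo^q(u)\Big)\dr\ge\phi(u^0)-\phi(u(t)).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:S}, both $\phi(u^n_k)$ and $\sum_iQ_i^n$ are bounded. Let $s_n=d(u^n_{i-1},u^n_i)/\tau^n_i$ on $(t^n_{i-1},t^n_i]$ and $s_n=0$ after $t^n_{m_n}$. Then $s_n$ is bounded in $L^p(0,\infty)$, and we may assume $s_n\rightharpoonup s$ weakly. For $r\le t$ we have
$$d(\ove u^n(r),\ove u^n(t))\le\int_r^{t+h_n}s_n\le C(t-r+h_n)^{1/q}.$$
So all points lie in one $U_c$. By a diagonal argument we may assume that $\ove u^n(r)$ has a $\sigma$-limit $u(r)$ for all rational $r\in[0,T+1]$.

Let $r_n\to t$. By (A1), any subsequential $\sigma$-limit $z$ of $\ove u^n(r_n)$ satisfies $d(z,u(r))\le C|t-r|^{1/q}$ for all rational $r$. This determines $z$, which we call $u(t)$. By compactness, $\ove u^n(r_n)\sto u(t)$. Using (A1) again, $d(u(r),u(t))\le\int_r^ts$. Thus $u\in AC^p$ and $|u'|\le s$.

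Let $A_n$ be the union of the intervals $(t^n_{i-1},t^n_i]$ with $i\le k_n$ and $Q^n_i\le\eps$. At most $C/\eps$ indices have $Q_i^n>\eps$, so that $1_{A_n}\to1_{(0,t)}$ in measure and $1_{A_n}s_n\rightharpoonup1_{(0,t)}s$ in $L^p$. The sum in \eqref{eq:liminf} equals
$$\int_{A_n}\Big(\frac1ps_n^p+\frac1q\slo^q(\ove u^n)\Big)\dr.$$
The first inequality in \eqref{eq:liminf} follows from the weak lower semicontinuity of the norm, (A3), and Fatou's lemma. The second follows from \eqref{eq:ug} and Young's inequality.
\end{proof}

\begin{proposition}[Conditional convergence]\label{prop:cond}
If the diameters tend to $0$ and $\max_mS^n_m\to0$, the discrete solutions converge.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:comp} to any subsequence. Given $r_n\to t$ in $[0,T]$, let $t^n_{k_n}$ be the first node not smaller than $r_n$. By \eqref{eq:S} and \eqref{eq:liminf},
$$\limsup_{n\to\infty}\Big(\phi(u^n_{k_n})+\sum_{i\le k_n}Q^n_i\Big)\le\phi(u^0)\le\phi(u(t))+\int_0^t\Big(\frac1p|u'|^p+\frac1q\slo^q(u)\Big)\dr.$$
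Each of the two terms on the left has a lower limit at least equal to the corresponding term on the right. Hence \eqref{eq:curve} holds and $\phi(\ove u^n(r_n))\to\phi(u(t))$. Since $\phi\circ u$ is continuous and $r_n\to t$ was arbitrary, the energies converge uniformly.
\end{proof}

\subsection{Stability}
Both convergence theorems rest on the next estimate. It says that the residual controls the energy that the next step can release, as well as the dissipation of all large steps made so far.

\begin{lemma}[Stability]\label{lem:stab}
For all $K,\eps>0$ there is $h_0(K,\eps)\in(0,1]$ such that every $(h,K)$-chain of length $m$ with $h\le h_0(K,\eps)$ satisfies
$$H(2h,u_m)+\sum_{i\le m,\ Q_i>\eps}Q_i\le S_m+\eps.$$
\end{lemma}

\begin{proof}
Suppose that the inequality fails for some $(h_n,K)$-chains with $h_n\to0$. Apply Lemma~\ref{lem:comp} and assume that $t^n_{m_n}\to t$. Take $w_n\in M_E(2h_n,u^n_{m_n})$. Then $\phi(w_n)\le C$ and $d^p(u^n_{m_n},w_n)\le Ch_n^{p-1}$, so that $w_n\sto u(t)$ by (A1)--(A2). Since $H(2h_n,u^n_{m_n})\le\phi(u^n_{m_n})-\phi(w_n)$, our assumption and \eqref{eq:S} give
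$$\phi(w_n)+\sum_{i\le m_n,\ Q^n_i\le\eps}Q^n_i-\phi(u^0)<-\eps.$$
The left-hand side has a nonnegative lower limit, by \eqref{eq:liminf} and the lower semicontinuity of $\phi$. This is a contradiction.
\end{proof}

\section{Convergence on arbitrary partitions}\label{sec:unif}

We prove Theorem~\ref{thm:unif} and Corollary~\ref{cor:convex}. We use that a curve of maximal slope starts from every point of $D(\phi)$. This is classical \cite[Ch.~2]{AGS}. In our exact setting it also follows from the adaptive part of Theorem~\ref{thm:random}, whose proof is independent of this section.

\subsection{Consistency}

\begin{lemma}\label{lem:cons}
Let $\phi$ have a uniform slope and let $c>0$.
\begin{itemize}
\item[(i)] For all $\eta>0$ there is $\delta(\eta)>0$ such that, if $v\in U_c$ and $\tau+H(\tau,v)\le\delta(\eta)$, then
$$\haz G(\tau,v)\le\eta\,\big(\tau+H(\tau,v)\big).$$
\item[(ii)] There are $\delta_0>0$ and $C_*=C_*(p)$ such that, if $v\in U_c$, $\tau+H(2\tau,v)\le\delta_0$, $u\in M_G(\tau,v)$, and $G(\tau,v,u)>0$, then
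$$\tau+H(\tau,v)\le C_*\big(\tau+Q(\tau,v,u)\big).$$
\end{itemize}
\end{lemma}

\begin{proof}
(i) We may assume $\eta<1$. Put $\theta=\eta/2$ and choose $\alpha\in(0,1)$ so close to $1$ that $\theta^{\alpha-1}-1+\theta^\alpha\le\eta$. Then choose $\eps>0$ such that
\begin{equation}\label{eq:alpha}
\alpha\big(1+((1+\eps)x+\eps)^q\big)\le1+x^q\quad\forall x\ge0.
\end{equation}
Let $y$ be a curve of maximal slope on $[0,\tau]$ with $y(0)=v$. We look for a competitor on $y$ shortly before time $\tau$. Set $F=\phi(v)-\phi\circ y$ and $g=\slo\circ y$. By \eqref{eq:equi} and H\"older's inequality,
\begin{equation}\label{eq:holder}
d(y(s),y(t))\le(t-s)^{1/q}(F(t)-F(s))^{1/p}\quad\forall s\le t.
\end{equation}
In particular, $H(\tau,v)\ge-E(\tau,v,y(\tau))\ge F(\tau)/q$. Thus the function
$$R(s)=\int_s^\tau(1+g^q)\,\dr=\tau-s+F(\tau)-F(s)$$
satisfies $R(0)\le q(\tau+H(\tau,v))$.

All distances and energy differences along $y$ are at most $R(0)$. If $\delta(\eta)$ is small, $y$ therefore stays in $U_{c+1}$ and \eqref{eq:U} applies to the pair $(y(s),y(\tau))$ for almost every $s$. Together with \eqref{eq:holder} this gives
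$$\frac{F(\tau)-F(s)}{\tau-s}\le\big((1+\eps)g(s)+\eps\big)^q.$$
By \eqref{eq:alpha}, $\alpha R(s)/(\tau-s)\le-R'(s)$. So $R(s)(\tau-s)^{-\alpha}$ is nonincreasing, and $R((1-\theta)\tau)\le\theta^\alpha R(0)$. Consequently, there is $t\in((1-\theta)\tau,\tau)$ with
$$\tau(1+g^q(t))\le\theta^{\alpha-1}R(0).$$
For this $t$ we also have $\tau+F(t)\ge R(0)-R(t)\ge(1-\theta^\alpha)R(0)$. Since $\tau^{1-p}d^p(v,y(t))\le F(t)$ by \eqref{eq:holder}, we conclude that
$$q\,G(\tau,v,y(t))\le\tau g^q(t)-F(t)\le(\theta^{\alpha-1}-1+\theta^\alpha)R(0)\le q\eta\big(\tau+H(\tau,v)\big).$$

(ii) Let $w\in M_E(\tau,v)$. By \eqref{eq:QH}, both $z=u$ and $z=w$ satisfy
$$d(v,z)+|\phi(z)-\phi(v)|\le C_p\delta_0.$$
For $\delta_0$ small we can thus apply \eqref{eq:U} in $U_{c+1}$, with $\eps=1$, to the pair $(u,w)$. With $\xi=2\slo(u)+1$, Young's inequality gives
$$\phi(u)-\phi(w)\le\xi\big(d(v,u)+d(v,w)\big)\le\frac{\tau^{1-p}}p\big(d^p(v,u)+d^p(v,w)\big)+\frac{2\tau}q\xi^q.$$
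Moreover, $G(\tau,v,u)>0$ means that $\phi(v)-\phi(u)<Q(\tau,v,u)$. Adding up,
$$H(\tau,v)=\phi(v)-\phi(w)-\frac{\tau^{1-p}}pd^p(v,w)\le2Q(\tau,v,u)+\frac{2\tau}q\xi^q.$$
The claim follows, as $\tau\xi^q\le C_p(\tau+Q(\tau,v,u))$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:unif}}
Let $K=2(\phi(u^0)+T+1)$, use Lemma~\ref{lem:cons} with $c=K$, and put $\delta_1=\min\{\delta_0,\delta(1/(4C_*))\}$. Take any $\eta>0$ with $(K+2)\eta\le\delta_1$, and then $\eps\in(0,\eta]$ with $2C_*\eps\le\delta(\eta/C_*)$. Consider a discrete solution on a partition of diameter $h\le\min\{\eps,h_0(K,\eps)\}$. We show by induction that
\begin{equation}\label{eq:ind}
u_m\in U_K\quad\text{and}\quad h+H(2h,u_m)\le\delta_1\qquad\text{for }m=0,\dots,N.
\end{equation}

Assume this for all indices smaller than $m$, which is no assumption if $m=0$. For $1\le i\le m$ with $G_i>0$, Lemma~\ref{lem:cons}(ii) gives
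$$\tau_i+H(\tau_i,u_{i-1})\le\min\{\delta_1,C_*(\tau_i+Q_i)\}.$$
Hence Lemma~\ref{lem:cons}(i) yields $G_i^+\le(\tau_i+Q_i)/4$ for all $1\le i\le m$. Recalling $\tau_i\le\eps$ and the choice of $\eps$, we also get
\begin{equation}\label{eq:cases}
G_i^+\le Q_i/2\quad\text{if }Q_i>\eps,\qquad G_i^+\le\eta(\tau_i+Q_i)\quad\text{if }Q_i\le\eps.
\end{equation}
From \eqref{eq:S} we obtain $\phi(u_m)+\frac34\sum_{i\le m}Q_i\le\phi(u^0)+\frac14(T+1)$. It follows that $\sum_{i\le m}(\tau_i+Q_i)\le K$, that $u_m\in U_K$, and that $u_0,\dots,u_m$ is an $(h,K)$-chain.

Let $B_m$ be the sum of the $Q_i$ with $i\le m$ and $Q_i>\eps$. Lemma~\ref{lem:stab} and \eqref{eq:cases} give
$$H(2h,u_m)+B_m\le\sum_{i\le m}G_i^++\eps\le\frac12B_m+K\eta+\eps.$$
Therefore $H(2h,u_m)+B_m/2\le(K+1)\eta$, which proves \eqref{eq:ind}. For $m=N$ we obtain
$$\sum_{i=1}^NG_i^+\le\frac12B_N+K\eta\le(2K+1)\eta.$$
As $\eta$ is arbitrarily small, the theorem follows from Proposition~\ref{prop:cond}.\qed

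\subsection{Proof of Corollary~\ref{cor:convex}}
We check that the slope is uniform. For later use we consider a weaker property than geodesic convexity, modeled on \cite{NLT}. Call $\phi$ \emph{approximately convex} if for each $c$ there is a nondecreasing function $\omega_c$ with $\omega_c(0+)=0$ such that, for all $v,w\in U_c$ and $\theta\in(0,1)$, some $z_\theta\in U$ satisfies
\begin{equation}\label{eq:approx}
d(v,z_\theta)\le\theta r,\qquad\phi(z_\theta)\le(1-\theta)\phi(v)+\theta\phi(w)+\theta r\,\omega_c(r),
\end{equation}
where $r=d(v,w)$. Dividing by $\theta$ and letting $\theta\to0$ we find, for $v\in D(\slo)$,
\begin{equation}\label{eq:modulus}
\phi(v)-\phi(w)\le\big(\slo(v)+\omega_c(d(v,w))\big)\,d(v,w).
\end{equation}
So approximately convex functionals have a uniform slope. A $(\lambda,s)$-geodesically convex functional is approximately convex with $\omega_c(r)=|\lambda|r^{s-1}$.

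Assume now (C). Fix $v\in D(\slo)$, write $H(\tau)=H(\tau,v)$, and let $d_\tau=d(v,w_\tau)$ for some $w_\tau\in M_E(\tau,v)$. The function $H$ is locally Lipschitz, being a finite convex function of $\tau^{1-p}$. Since $r\mapsto H(r)+E(r,v,w_\tau)$ is minimal at $r=\tau$, we have $H'(\tau)=\tau^{-p}d_\tau^p/q$ almost everywhere. Apply (C) to the points $v$ and $w_\tau$, use $E\ge-H$, divide by $1-\theta$, and let $\theta\to1$. This gives
$$H(\tau)\ge\frac{(p-1)\tau^{1-p}+\lambda}{p}\,d_\tau^p=\Big(1+\frac{\lambda\tau^{p-1}}{p-1}\Big)\tau H'(\tau).$$
Hence $e^{-C\tau^{p-1}}H(\tau)/\tau$ is nonincreasing on some interval $(0,\tau_0)$, with $C$ and $\tau_0$ independent of $v$. As $\tau\to0$ we have $d_\tau\to0$, so that
$$H(\tau)\le(\slo(v)+o(1))\,d_\tau-\frac{\tau^{1-p}}pd_\tau^p\le\frac\tau q(\slo(v)+o(1))^q.$$
We conclude that $H(\tau)\le e^{C\tau^{p-1}}\tau\slo^q(v)/q$ for $\tau<\tau_0$.

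Given $\eps>0$ and $w\ne v$, put $\xi=(1+\eps)\slo(v)+\eps$ and $\tau=\xi^{1-q}d(v,w)\le\eps^{1-q}d(v,w)$. If $d(v,w)$ is below a threshold independent of $v$, then $H(\tau)\le\tau\xi^q/q$, and
$$\phi(v)-\phi(w)\le H(\tau)+\frac{\tau^{1-p}}pd^p(v,w)\le\xi\,d(v,w).$$
This is \eqref{eq:U}.\qed

\section{Convergence with random or adaptive steps}\label{sec:random}

We prove Theorem~\ref{thm:random}. Without a uniform slope, $\haz G(\tau,v)/\tau$ need not be small for a given step. We show that it cannot be large for all steps at once.

\subsection{Averaging over the time step}

\begin{lemma}\label{lem:avg}
For all integers $2\le a\le b$ and all $v\in D(\phi)$,
$$\sum_{k=a}^b\haz G(1/k,v)\le aH(2/a,v)+C_p\sum_{k=a}^b\frac{H(2/k,v)}k.$$
\end{lemma}

\begin{proof}
Let
$$\Psi(k)=kH(1/k,v)=\max_w\Big(k(\phi(v)-\phi(w))-\frac{k^p}pd^p(v,w)\Big)\ge0.$$
Take $w\in M_E(1/k,v)$. Using it as a competitor for $\Psi(k-1)$ we get
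$$\Psi(k-1)-\Psi(k)\ge\phi(w)-\phi(v)+(k-1)^{p-1}d^p(v,w).$$
On the other hand, \eqref{eq:euler} gives
$$\haz G(1/k,v)\le\phi(w)-\phi(v)+k^{p-1}d^p(v,w).$$
We have $k^{p-1}-(k-1)^{p-1}\le pk^{p-2}$, and $k^{p-1}d^p(v,w)\le C_pH(2/k,v)$ by \eqref{eq:QH}. Hence
$$\haz G(1/k,v)\le\Psi(k-1)-\Psi(k)+C_p\frac{H(2/k,v)}k.$$
It remains to sum over $k$ and to note that $\Psi(a-1)\le aH(2/a,v)$.
\end{proof}

We drop the index $n$ and set $h=1/a$ and $L=\sum_{\tau\in\TT}\tau\ge\log(b/a)$. We claim that there is a constant $\Lambda$ such that, for every $\eps>0$ and all large $n$,
\begin{equation}\label{eq:mean}
\sum_{\tau\in\TT}\haz G(\tau,v)\le\Lambda L\big(H(2h,v)+\eps\big)\quad\forall v\in D(\phi).
\end{equation}
Indeed, by Lemma~\ref{lem:avg} the sum is at most $(a+C_pL)H(2h,v)$, and \eqref{eq:thr} implies that $a/L$ is bounded. If instead $\phi$ is Lipschitz on $D(\phi)$, then $H(\tau,v)\le C\tau$ by Young's inequality. Lemma~\ref{lem:avg} then bounds the sum by a constant, while $L\to\infty$ if $b/a\to\infty$.

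Fix $\eps>0$ and let $n$ be so large that \eqref{eq:mean} holds and $h\le h_0(1,\eps)$. By Lemma~\ref{lem:stab}, every $(h,1)$-chain of length $m$ satisfies
\begin{equation}\label{eq:drift}
S_m+2\eps\ge0\qquad\text{and}\qquad\sum_{\tau\in\TT}\haz G(\tau,u_m)\le\Lambda L\,(S_m+2\eps).
\end{equation}

\subsection{The adaptive rule}
Let $\eps$ be so small that $2\eps e^{\Lambda(T+1)}\le1$. As long as $u_0,\dots,u_m$ is an $(h,1)$-chain, the choice of $\tau_{m+1}$ and \eqref{eq:drift} give
$$\frac{G_{m+1}}{\tau_{m+1}}\le\frac1L\sum_{\tau\in\TT}\haz G(\tau,u_m)\le\Lambda(S_m+2\eps).$$
By induction, $S_m+2\eps\le2\eps e^{\Lambda t_m}\le1$ for all $m\le N$. As $\eps$ is arbitrarily small, $\max_mS^n_m\to0$, and Proposition~\ref{prop:cond} applies.

\subsection{The random rule}
Each $u_m$ is a function of finitely many finitely valued random variables, so no measurability issue arises. Let $\mu=L/\#\TT\le h$ be the mean step and fix $\delta\in(0,1)$. Let $m_*$ be the first index with $t_m\ge T$ or $S_m>\delta$, and put
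$$X_m=S_{\min\{m,m_*\}}+2\eps.$$
For $m\le m_*$, either $S_m>\delta$ or $u_0,\dots,u_m$ is an $(h,1)$-chain. Thus $X_m\ge0$ for all $m$. On the event $\{m<m_*\}$, independence and \eqref{eq:drift} give
$$\mathbb E[X_{m+1}-X_m\mid\tau_1,\dots,\tau_m]=\frac1{\#\TT}\sum_{\tau\in\TT}\haz G(\tau,u_m)\le\Lambda\mu X_m.$$
On its complement, $X_{m+1}=X_m$. With $M=\lceil2T/\mu\rceil$ we deduce that
$$\mathbb E X_M\le2\eps(1+\Lambda\mu)^M\le2\eps e^{\Lambda(2T+1)}.$$

The sum $\tau_1+\dots+\tau_M$ has mean $M\mu\ge2T$ and variance at most $M\mu h$. Chebyshev's inequality gives $\mathbb P(N>M)\le4h/(M\mu)\le2h/T$. If $N\le M$ and $\max_{m\le N}S_m>\delta$, then $X_M>\delta$. Therefore
$$\mathbb P\Big(\max_{m\le N}S_m>\delta\Big)\le\frac{2h}T+\frac{2\eps}\delta e^{\Lambda(2T+1)}.$$
Let $n\to\infty$ and then $\eps\to0$. Since $S_0=0$, this shows that $\max_mS_m^n\to0$ in probability. Along almost surely convergent subsequences we apply Proposition~\ref{prop:cond}. The proof of Theorem~\ref{thm:random} is complete.\qed

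\section{Failure of convergence}\label{sec:counter}

\subsection{Proof of Proposition~\ref{prop:pin}}
At the point $1/k$ we place a short stretch where $\phi$ becomes steeper. The scheme will neither enter it nor jump over it.

\emph{Step 1: One barrier.} Let $0<\ell\le h$, $\kappa=3q+1$, and
$$m(s)=\big(1+\kappa\log(1+s/\ell)\big)^{1/q},\qquad f(s)=s\,m(s)\qquad(s\ge0).$$
Then $f'(0)=1$ and $1\le f'\le m+\kappa$. By convexity of the $q$-th power,
$$f'(s)^q\ge m^q(s)+s\,(m^q)'(s)=m^q(s)+\frac{\kappa s}{\ell+s}.$$
We claim that
\begin{equation}\label{eq:barrier}
f(s)<\frac{\tau^{1-p}}ps^p+\frac\tau q\big(f'(s)^q-1\big)\qquad\forall s>0,\ \tau\ge\ell.
\end{equation}
If $s>\ell/(3q)$, then $f'(s)^q-1>m^q(s)$ and \eqref{eq:barrier} follows from Young's inequality. If $s\le\ell/(3q)$, then $m(s)\le3$, and the last term in \eqref{eq:barrier} is at least $\kappa\ell s/(q(\ell+s))\ge3s$. This proves the claim.

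Put $\Theta=1+\log(h/\ell)$ and $s_*=Ah\Theta^{1/p}$ with $A\ge1$. Since $\log(1+s_*/\ell)\le(2+\log(2A))\Theta$, we can fix $A$, depending on $p$ only, so that
\begin{equation}\label{eq:width}
p\,m(s_*)<A^{p-1}\Theta^{1/q}=(s_*/h)^{p-1}.
\end{equation}
In particular, $s_*\le f(s_*)\le A^ph\Theta$.

\emph{Step 2: The functional.} Let $m_k,f_k,s_k$ be the objects $m,f,s_*$ associated with $(\ell_k,h_k)$. Then $s_k\le f_k(s_k)\le C2^{-k}$. Choose $k_0\ge2$ with $s_k<k^{-2}$ for $k\ge k_0$. The intervals $I_k=[1/k,1/k+s_k)$, $k\ge k_0$, are disjoint. Define $g(x)=f_k'(x-1/k)$ on $I_k$, $g=1$ elsewhere in $[0,1)$, $g(1)=0$, and
$$\phi(x)=\int_x^1g(r)\,\dr.$$
The function $g$ is integrable and lower semicontinuous. It is right-continuous on $(0,1)$, and $\int_0^x(g-1)\le C2^{-1/x}=o(x)$ as $x\to0$. Hence $\slo=g$ everywhere. For an absolutely continuous curve $u$, the area formula gives $|\int_{u(s)}^{u(t)}g|\le\int_s^tg(u)|u'|$, which is \eqref{eq:ug}. Thus (A1)--(A3) hold. If $h_k/\ell_k$ is bounded, so is $g$, by \eqref{eq:width}.

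\emph{Step 3: Pinning.} Let $\tau\in[\ell_k,h_k]$, $v\le1/k$, and $u=1/k+s\le1$ with $s>0$. Since $(u-v)^p\ge(1/k-v)^p+s^p$, we have
$$G(\tau,v,u)-G(\tau,v,1/k)\ge\frac{\tau^{1-p}}ps^p+\frac\tau q\big(g^q(u)-1\big)-\int_{1/k}^ug(r)\,\dr.$$
For $s<s_k$ the right-hand side is positive by \eqref{eq:barrier}. For $s_k\le s\le k^{-2}$ we have $g(u)=1$ and the integral is at most $m_k(s_k)s$, so it is positive by \eqref{eq:width}. For $s>k^{-2}$ it is at least $h_k^{1-p}k^{-2p}/p-h_k-\phi(0)$, which is positive for large $k$. Hence $M_G(\tau,v)\subset[0,1/k]$, and the proposition follows by induction on the steps.\qed

\subsection{Proof of Theorem~\ref{thm:comb}}
For each partition we build a comb with a tooth at each late node. Small increases of the slope along the teeth make the scheme jump from root to root, at a speed larger than $1$. The combs collapse onto a segment on which the slope equals $1$.

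It suffices to consider $\eps\in(0,1)$ small, depending on $p$ only. Let
$$Y(z)=\frac{z^p}p-z+\frac1q\quad(z\ge0),\qquad z_*=(1+\eps)^{1/(p-1)}\le2.$$
The function $Y$ is strictly convex, nonnegative, and vanishes only at $z=1$. Moreover, $Y'(z_*)=\eps$ and $Y(z_*)=O(\eps^2)$. Let $Z$ be the largest solution of $z^p/p-2z=1/q$. Passing to a subsequence, we may assume that the diameters $h_n$ satisfy
\begin{equation}\label{eq:sparse}
\max\{4,Z\}h_n<\sqrt{h_n}<\min\{1,T/4\},\qquad4h_m<h_nt^n_1\quad\text{for }m>n.
\end{equation}
In particular, $Zh_m<t_1^n$ for $m>n$. We omit the superscript $n$ where possible.

\emph{Step 1: Where the comb starts.} Call the $i$-th step \emph{shadowed} if $t_i<t_j+\tau_j/8$ for some $j<i$. In this case $(t_{i-1},t_i]\subset[t_j,t_j+\tau_j/8]$, so the shadowed steps have total length at most $T/8$. The steps contained in $[T/4,3T/4]$ have total length at least $T/2-2h_n>T/8$. Hence there is $J=J_n$ with
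\begin{equation}\label{eq:J}
t_J\in[T/4,3T/4],\qquad t_{J+1}-t_i\ge\tau_i/8\quad\text{for }1\le i\le J.
\end{equation}
We may assume that $t^n_{J_n}\to t_*$. Set
$$x_j=t_j+(z_*-1)(t_j-t_J)^+,\qquad X=2T+4,$$
so that $x_N\le X-2$.

\emph{Step 2: The space.} We form a metric tree with root $o$. Attach to $o$ a segment $V_\infty$ of length $X$ and, for each $n$, a \emph{spine} of length $x_N$. Let $u_j=u^n_j$ be the point of the $n$-th spine at distance $x_j$ from $o$. For $J\le j\le N$, attach to $u_j$ a segment of length $X-x_j$, the \emph{$j$-th tooth}. Denote by $d_0$ the tree distance and let $x(w)=d_0(o,w)$.

The \emph{$n$-th level} $V_n$ consists of these teeth, including their roots $u_j$, and of the \emph{stem}, namely the part of the spine between $u_1$ and $u_J$. We also regard $V_\infty$ as a level. Let $U$ be the union of all levels and let $u^0=o$. Put $\rho=\sqrt{h_n}$ on $V_n$, $\rho=0$ on $V_\infty$, and
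$$d=\min\{d_0,d_1\},\qquad d_1(v,w)=|x(v)-x(w)|+\rho(v)+\rho(w).$$
Both $d_0$ and $d_1$ satisfy the triangle inequality. The mixed sum $d_0(v,y)+d_1(y,w)$ is at least $d_1(v,w)$ if $v$ and $y$ are on the same level. Otherwise $d_0(v,y)=x(v)+x(y)$, and the mixed sum is at least $x(v)+x(w)\ge d_0(v,w)$. So $d$ is a metric, and $x$ is $1$-Lipschitz.

Each $V_n$ is a finite disjoint union of segments, isometrically parametrized by $x$, and has positive distance from $U\setminus V_n$. It lies within distance $\sqrt{h_n}$ of $V_\infty$. Hence $U$ is compact.

\emph{Step 3: The functional.} Take a continuous $\chi:\Rz\to[0,1]$ with $\chi(z)=1$ for $|z-1|\le1/32$ and $\chi(z)=0$ for $|z-1|\ge1/16$. For $J\le j\le N$ let
$$\beta_j(r)=\max\Big\{\chi\Big(\frac{r-x_{i-1}}{\tau_i}\Big):\ j<i\le N,\ \ x_{i-1}-x_j\le\tau_i\Big\},$$
with $\beta_N=0$. This function is continuous and vanishes outside $(x_j,x_j+3h_n)$. The $i$-th bump is supported in an interval of length $\tau_i/8$. If it meets $[x_j,r]$, then $r\ge x_{i-1}+\tau_i/2$, so that $\tau_{j+1}+\dots+\tau_i\le2(r-x_j)$. Therefore
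\begin{equation}\label{eq:density}
\int_{x_j}^r\beta_j\le\frac{r-x_j}4\qquad\forall r\ge x_j.
\end{equation}
Let $\gamma_n=\eps h_nt_1^n$. Define $\psi=0$ on $V_\infty$ and $\psi=\gamma_n$ on the stem of $V_n$. On the $j$-th tooth of $V_n$ define
$$\psi(w)=\gamma_n+\eps\int_{x_j}^{x(w)}\beta_j,\qquad\beta(w)=\beta_j(x(w)).$$
Off the teeth let $\beta=0$. Our functional is
$$\phi=X+1-x-\psi\ge0.$$

The function $\psi$ is $\eps$-Lipschitz for $d_0$. It is so for $d_1$ as well, because $0\le\psi\le4\eps h_n\le\eps\rho$ on $V_n$. Hence $\psi$ is $\eps$-Lipschitz and $\phi$ is $2$-Lipschitz for $d$. If $v\in V_\infty$ and $w\in V_n$, then $d(v,w)\ge\min\{x(w),\sqrt{h_n}\}$. Considering the stem and the teeth separately, we get $\psi(w)\le4\eps\sqrt{h_n}\,d(v,w)$. So $\psi$ does not contribute to the slope on $V_\infty$, and
$$\slo(w)=1+\eps\beta(w)\ \text{ if }x(w)<X,\qquad\slo(w)=0\ \text{ if }x(w)=X.$$
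This function is lower semicontinuous, and it is a strong upper gradient since $\phi$ is Lipschitz. Thus (A1)--(A3) hold. As $x(w)-x(v)\le\slo(v)d(v,w)$ for all $v,w$, we also have \eqref{eq:almost}.

\emph{Step 4: The discrete solution.} We claim that $M_G(\tau_i,u_{i-1})=\{u_i\}$ for all $i$. Write $\tau=\tau_i$ and $v=u_{i-1}$. For $w\in U$ put
$$z=\frac{d(v,w)}\tau,\qquad e=z-\frac{x(w)-x(v)}\tau\ge0.$$
Up to an additive constant, $G(\tau,v,w)/\tau$ equals
$$\Gamma(w)=Y(z)+e+\frac{\slo^q(w)-1}q-\frac{\psi(w)-\gamma_n}\tau.$$
The slope equals $1$ at all points $u_j$. So $\Gamma(u_i)=0$ if $i\le J$, and $\Gamma(u_i)=Y(z_*)$ if $i>J$.

From now on let $w$ be a minimizer. Then $\tau(z^p/p-2z)\le G(\tau,v,v)=\tau/q$, so $z\le Z$. By \eqref{eq:sparse} this implies $x(w)<X$ and $d(v,w)=d_0(v,w)$; for $v=o$ the latter equality always holds. In particular, $(\slo^q(w)-1)/q\ge\eps\beta(w)$.

\emph{Case $i\le J$.} The point $w$ is not on a level $m<n$, for then $d_0(v,w)\ge t_1^m>Zh_n$. It is not on a level $m>n$ or on $V_\infty$ either, for there $\psi<\gamma_n$ by \eqref{eq:sparse}, which gives $\Gamma(w)>0$. So $w\in V_n$.

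Suppose that $\psi(w)>\gamma_n$. Then $w$ lies on a tooth and $x(w)\ge t_J+\tau_{J+1}/2$. By \eqref{eq:J},
$$\tau(z-1)=x(w)-t_i\ge\frac{t_{J+1}-t_i}2\ge\frac\tau{16}.$$
Since $\psi(w)-\gamma_n\le\eps\tau(z-1)$, the convexity of $Y$ gives
$$\Gamma(w)\ge\big(16\,Y(17/16)-\eps\big)(z-1)>0$$
for small $\eps$, which contradicts minimality. Hence $\psi(w)=\gamma_n$. Now $\Gamma(w)\le0$ forces $z=1$ and $e=0$. So $x(w)=t_i$, that is, $w=u_i$.

\emph{Case $i>J$.} The other levels have $d_0$-distance at least $T/4$ from $v$, so $w\in V_n$. If $w$ lies on the $j$-th tooth with $j\ge i$, then $z\ge z_*$ and $\psi(w)-\gamma_n\le\eps\tau(z-z_*)$. Therefore
$$Y(z_*)\ge\Gamma(w)\ge Y(z)-Y'(z_*)(z-z_*).$$
Strict convexity gives $z=z_*$, that is, $w=u_i$.

It remains to exclude that $w$ lies on the stem or on a tooth with $j<i$. In this case \eqref{eq:density} gives $\psi(w)-\gamma_n\le\eps d_0(v,w)/4$, so that
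\begin{equation}\label{eq:last}
Y(z)+e+\eps\beta(w)\le\frac{\eps z}4+Y(z_*).
\end{equation}
As $z\le Z$, the right-hand side is at most $C_p\eps$. For small $\eps$ we infer that $|z-1|+e\le1/32$, whence
$$\Big|\frac{x(w)-x_{i-1}}\tau-1\Big|\le\frac1{32}.$$
In particular $x(w)>x_J$, so $w$ is on the $j$-th tooth for some $j<i$, and $2(x_{i-1}-x_j)=\tau e\le\tau$. Thus the $i$-th bump takes part in $\beta_j$, and $\beta(w)=1$. Now \eqref{eq:last} gives $\eps\le\eps/2+O(\eps^2)$, which is false for small $\eps$. The claim is proved.

\emph{Step 5: The limit.} The interpolants tend pointwise to the curve $u$ in $V_\infty$ with
$$x(u(t))=t+(z_*-1)(t-t_*)^+.$$
Along this curve the slope equals $1$. At $t=T$ the left-hand side of \eqref{eq:curve} exceeds the right-hand side by $(T-t_*)Y(z_*)>0$. Hence $u$ is not a curve of maximal slope.\qed

\section{Applications in linear spaces}\label{sec:lin}

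If compactness holds in the metric topology, approximate convexity is all that needs to be checked.

\begin{proposition}\label{prop:appl}
Let $(U,d)$ be complete and let $\phi$ be approximately convex and satisfy {\rm(A2)} for the metric topology. Then {\rm(A3)} holds. For all $p>1$ and $u^0\in D(\phi)$, the discrete solutions converge on every sequence of partitions with diameters tending to $0$.
\end{proposition}

\begin{proof}
Let $v_n\to v$ in $U_c$, and let $w$ be close to $v$ with $\phi(w)<\phi(v)$. Then $w\in U_{c+1}$. Passing to the limit in \eqref{eq:modulus} we get
$$\frac{\phi(v)-\phi(w)}{d(v,w)}\le\liminf_{n\to\infty}\slo(v_n)+\omega_{c+1}(2d(v,w)).$$
Letting $w\to v$ shows that the slope is lower semicontinuous on $U_c$.

By \eqref{eq:modulus} and $0\le\phi\le c$, the global slope of $\phi|_{U_c}$ satisfies
$$\sup_{w\in U_c\setminus\{v\}}\frac{(\phi(v)-\phi(w))^+}{d(v,w)}\le\slo(v)+C\quad\forall v\in U_c.$$
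The global slope of a lower semicontinuous functional is a strong upper gradient \cite[Thm.~1.2.5]{AGS}. So $\phi\circ u$ is absolutely continuous along every $AC^p$ curve $u$ in $U_c$ with $\slo(u)|u'|$ integrable. The remark after \eqref{eq:ug} then gives \eqref{eq:ug}. Finally, Theorem~\ref{thm:unif} applies by \eqref{eq:modulus}.
\end{proof}

Let $U$ be a Banach space and let $\phi=\phi_1+\phi_2\ge0$ satisfy (A2) in the norm topology, with $\phi_1$ convex and $\phi_2\in C^1(U)$. For $z_\theta=v+\theta(w-v)$ we have
\begin{equation}\label{eq:C1}
\phi_2(z_\theta)-(1-\theta)\phi_2(v)-\theta\phi_2(w)=\theta\int_0^1\langle{\rm D}\phi_2(z_{\theta r})-{\rm D}\phi_2(z_r),w-v\rangle\,\dr.
\end{equation}
The segments with endpoints in $U_c$ form a compact set, on which ${\rm D}\phi_2$ is uniformly continuous. Hence \eqref{eq:approx} holds and Proposition~\ref{prop:appl} applies. In particular, the scheme approximates the system $|u'|^{p-2}u'+\nabla\phi(u)=0$ in $\Rz^\nu$ for every $C^1$ function $\phi$ bounded from below. Two derivatives are used for this in \cite[Sec.~7]{St}.

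For a PDE example, let $\Omega\subset\Rz^\nu$ be bounded and open, $U=L^p(\Omega)$, and $m>\nu$. Take $0\le A\in C^1(\Rz)$ and a convex $B:\Rz^\nu\to[0,\infty)$ with $B(\xi)\ge|\xi|^m/C-C$. Define
$$\phi(u)=\int_\Omega\big(B(\nabla u)+A(u)\big)\,{\rm d}x\quad\text{on }W_0^{1,m}(\Omega),$$
and $\phi=\infty$ elsewhere. This is the energy of the doubly nonlinear equation
$$|\partial_tu|^{p-2}\partial_tu-\nabla\cdot\partial B(\nabla u)+A'(u)\ni0.$$
Each sublevel is closed and lies in a closed ball of $W_0^{1,m}(\Omega)$. Such a ball is convex and compact in $C(\ove\Omega)$, so on it $u\mapsto A'(u)$ is uniformly continuous from $L^p$ to $L^q$. Formula \eqref{eq:C1} again gives \eqref{eq:approx}, and Proposition~\ref{prop:appl} applies. No smallness condition on the nonconvexity of $A$ is needed, in contrast with \cite[Sec.~7]{St}.

\section{Applications in Wasserstein spaces}\label{sec:wass}

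Let $\Omega\subset\Rz^\nu$ be bounded, open, and convex. Let $U$ be the space of probability measures on $\ove\Omega$, which is compact for the $p$-Wasserstein distance $W_p$. Consider
$$\phi(u)=\int_\Omega F(\varrho)\,{\rm d}x+\int V\,{\rm d}u+\frac12\iint W(x-y)\,{\rm d}u(x)\,{\rm d}u(y)$$
if $u$ has a density $\varrho$, and $\phi(u)=\infty$ otherwise. Here $V,W\in C^1(\Rz^\nu)$. The function $F:[0,\infty)\to\Rz$ is continuous, convex, and superlinear, with $F(0)=0$ and $r\mapsto r^\nu F(r^{-\nu})$ convex and nonincreasing. For $W$ even, $\phi$ is the energy of the no-flux problem for
$$\partial_t\varrho-{\rm div}\big(\varrho\,|\xi|^{q-2}\xi\big)=0,\qquad\xi=\nabla\big(F'(\varrho)+V+W*\varrho\big).$$

\begin{proposition}
For all $p>1$ and $u^0\in D(\phi)$, the discrete solutions converge on every sequence of partitions with diameters tending to $0$. The same holds if the first term of $\phi$ and the requirement of a density are dropped.
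\end{proposition}

\begin{proof}
The functional is lower semicontinuous on a compact space. After adding a constant it is nonnegative and satisfies (A2). Let $\pi$ be an optimal plan between $v,w\in D(\phi)$, and let $z_\theta$ be its image under $(x,y)\mapsto(1-\theta)x+\theta y$. This is a geodesic, along which the first term of $\phi$ is convex \cite[Prop.~9.3.9]{AGS}.

Let $\omega$ be a bounded nondecreasing modulus of continuity of $\nabla V$ on $\ove\Omega$. By \eqref{eq:C1}, the second term violates the convexity inequality by at most
$$\theta\int|x-y|\,\omega(|x-y|)\,{\rm d}\pi\le\theta\,W_p(v,w)\Big(\int\omega^q(|x-y|)\,{\rm d}\pi\Big)^{1/q}.$$
By Chebyshev's inequality, the last factor tends to $0$ with $W_p(v,w)$, uniformly in $v$ and $w$. The same argument, applied to the function $(x,x')\mapsto W(x-x')$ and the plan $\pi\otimes\pi$, handles the third term. So $\phi$ is approximately convex, and Proposition~\ref{prop:appl} applies.
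\end{proof}

For comparison, \cite[Sec.~8]{St} treats diffusion on $\Rz^\nu$ for $p=2$ under convexity assumptions on $V$ and $W$. For $p\neq2$ it treats pure transport on the torus with $V\in C^3$.

\end{document}
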